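\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\LC}{C_c^\infty(G_A)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{problema}{Open problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
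\newtheorem{example}[thm]{Example}

\begin{document}

\title[The finest shade of KMS]{The finest shade of KMS: Quantum ergodicity and Weyl remainders for Cuntz--Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerontogiannis and Goffeng recovered the KMS-state of a Cuntz--Krieger algebra from five averages over the spectrum of its log-Laplacian spectral triple, the last of them for regular graphs only. We recover it from individual eigenfunctions. For every primitive matrix we construct a quantum ergodic eigenbasis, with a rate that is optimal unless the graph is regular, and we characterise the matrices that admit a quantum uniquely ergodic eigenbasis. We also express the exact exponent of the Weyl remainder through a Diophantine exponent, and extend the analogue of Connes' trace theorem to all continuous traces.
\end{abstract}

\maketitle
\tableofcontents

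\section{Introduction}

On a closed manifold, the Laplacian sees the Liouville measure at several resolutions. Heat traces see it after smoothing, and the local Weyl law sees it after a sharp cut-off. If the geodesic flow is ergodic, Shnirelman's theorem finds it in almost every single eigenfunction. Whether it is found in all of them is the problem of quantum unique ergodicity \cite{Zsurvey}. These questions make sense for any spectral triple \cite{Connes}, and were studied in that setting by Hekkelman--McDonald \cite{HM}.

For the Cuntz--Krieger algebras \cite{CK}, the place of the Liouville measure is taken by the KMS-state $\varphi_A$ of the gauge action, compare \cite{GRU}. Gerontogiannis--Goffeng--Mesland \cite{GGM} built a spectral triple on these algebras from the log-Laplacian of \cite{GM}; see \cite{FGS,GoMa} for its quantum symmetries and for related quantum metrics. The main theorem of Gerontogiannis--Goffeng \cite{GG} reconstructs $\varphi_A$ from this triple by two kinds of heat traces, by Dixmier traces, by a residue and, for regular graphs, by a local Weyl law. All five procedures average over the spectrum. It is also shown in \cite[Proposition 7.6]{GG}, for regular graphs, that the wavelet eigenbasis is not quantum ergodic.

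We show that this failure is a feature of the wavelet basis. For every primitive matrix, $\varphi_A$ is the limit of the vector states of a density one subsequence of another explicit eigenbasis. We then decide when the rate can be improved, when the exceptional subsequence can be removed, and which exponent governs the Weyl remainder. All three answers involve the arithmetic of the Perron--Frobenius eigenvectors.

Several of our tools are classical. Quadratic phases are a standard source of small correlations \cite{Chu}, and our treatment of random bases follows Zelditch \cite{Zrandom} and Maples \cite{Maples}. Renewal theory gives the leading term in counting problems of the present type \cite{Lalley,KL,KSS}, so our concern in the Weyl law is the remainder. For Diophantine conditions in related error terms, see \cite{PS,DI}.

\subsection{Setup and background}
Let $A\in M_N(\{0,1\})$, $N\geq2$, be primitive, and view it as a directed graph. We call $A$ \emph{regular} if its row-sums and its column-sums are constant. Let $\lambda>1$ be the Perron--Frobenius eigenvalue and $u$ the right eigenvector with $\sum_i u_i=1$. For an edge $i\to j$ set
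\[
\ell(i,j):=\lambda u_i-u_j,\qquad\text{and let}\qquad A(t)_{ij}:=A_{ij}\e^{-t\ell(i,j)},\qquad R(t):=(1-A(t))^{-1}.
\]
Thus $\ell$ is the potential $\lambda_AF_A$ of \cite{GG}. The \emph{critical time} $t_c$ is the unique $t>0$ for which $A(t)$ has spectral radius one. We put $\eta:=t_c^{-1}\log\lambda$.

The algebra $O_A$ acts on $L^2(G_A)$, where $G_A$ is the Deaconu--Renault groupoid of the shift. We study the spectral triple $(\LC,L^2(G_A),D)$ of \cite[Definition 3.4]{GG}, which is recalled in Subsection \ref{ss:ham}. For an eigenvalue $E$ of $|D|$, with eigenprojection $\Pi_E$, and for $\theta\geq 0$, we write
\[
d_E:=\Tr\Pi_E,\qquad \omega_E(a):=d_E^{-1}\Tr(a\Pi_E),\qquad P_\theta:=\chi_{[0,\theta]}(|D|),\qquad \cN(\theta):=\Tr P_\theta .
\]
An \emph{eigenbasis} is an orthonormal basis of eigenvectors of $|D|$, listed so that the eigenvalues $E_1\leq E_2\leq\cdots$ do not decrease. ``Almost every eigenbasis'' refers to the product of the Haar measures on the unitary groups of the eigenspaces.

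The sum of $\ell$ along a loop in the graph is called a \emph{period}. The periods generate a free abelian group $\Gamma_0\subseteq\Q(\lambda)$, whose rank we denote by $r$. We say that $A$ is \emph{lattice} if $\Gamma:=\Gamma_0+\eta\Z$ is discrete in $\R$. This forces $r=1$.

\subsection{Main results}
Item (5) of the main theorem of \cite{GG} states that $\Tr(aP_\theta)/\cN(\theta)\to\varphi_A(a)$ for regular $A$. Our first result removes the hypothesis, moves the absolute value inside the sum over eigenfunctions, and gives the best rate.

\begin{thma}\label{A}
For every primitive $A$ there is an explicit eigenbasis $(\psi_k)\subseteq\LC$, consisting of eigenvectors of $D$, such that
\begin{equation}\label{QE}
\frac1{\cN(\theta)}\sum_{E_k\leq\theta}\big|\langle\psi_k,a\psi_k\rangle-\varphi_A(a)\big|=O(\theta^{-1}),\qquad a\in\LC .
\end{equation}
Almost every eigenbasis satisfies \eqref{QE} as well. For such a basis, the vector states on $O_A$ weak$^*$ converge to $\varphi_A$ along a density one subsequence. Moreover, the following are equivalent:
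\begin{enumerate}
\item $A$ is regular;
\item $\omega_E=\varphi_A$ for every eigenvalue $E$;
\item $\Tr(aP_\theta)/\cN(\theta)=\varphi_A(a)+o(\theta^{-1})$ for every $a\in\LC$.
\end{enumerate}
\end{thma}

So for regular graphs the limit in \cite{GG} is an identity for each $\theta\geq E_1$, while for every other graph no eigenbasis improves on \eqref{QE}. Theorem \ref{A} is proved in Section \ref{s:qe}.

Next we ask for convergence along the whole sequence. Let $\Delta_j$ be the log-Laplacian of the cylinder set of the letter $j$.

\begin{thma}\label{B}
The following are equivalent:
\begin{enumerate}
\item the vector states of some eigenbasis weak$^*$ converge on $O_A$;
\item the vector states of almost every eigenbasis weak$^*$ converge to $\varphi_A$;
\item $\langle\psi_k,a\psi_k\rangle=\varphi_A(a)+O(E_k^{-1})$ for every $a\in\LC$;
\item $\omega_E\to\varphi_A$ weak$^*$ as $E\to\infty$;
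\item $A$ is lattice, and each non-zero eigenvalue of each $\Delta_i$ is congruent modulo $\Gamma$ to a non-zero eigenvalue of some $\Delta_j$, where $j$ has in-degree at least two.
\end{enumerate}
If $r\geq2$, there is even a non-zero projection in $O_A$ that annihilates infinitely many eigenspaces of $|D|$.
\end{thma}

Condition (5) holds whenever the row-sums of $A$ are constant. Its second half is automatic if no column-sum equals one, but it cannot be dropped (Example \ref{ex:15}). The proof is in Section \ref{s:que}.

For regular graphs, \cite[Theorem 7.1]{GG} gives a Weyl law with remainder $O(\theta\e^{t_c\theta})$, and \cite[Open problem 2]{GG} asks for a similar law in general. This remainder turns out to persist in large rank and to fail for some graphs. Put
\[
c_A:=\frac1{2t_c}\lim_{t\to t_c^+}(t-t_c)^3\Tr(\e^{-t|D|}),\qquad
\tau_A:=\limsup_{k\to\infty}\frac{\log\|R(t_c+2\pi\ii k/\eta)\|}{\log k}.
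\]
The first limit is computed in \cite[Theorem 5.9]{GG}. The exponent $\tau_A\geq0$ is defined whenever $A$ is not lattice, by Lemma \ref{l:res}.

\begin{thma}\label{C}
If $A$ is lattice, then $\cN(\theta)=\Theta(\theta)\theta^2\e^{t_c\theta}+O(\theta\e^{t_c\theta})$ for a bounded $\Gamma$-periodic function $\Theta$ of mean $c_A$. Otherwise $\cN(\theta)=(c_A\theta^2+\cR(\theta))\e^{t_c\theta}$, where $\cR(\theta)\neq o(\theta)$ and
\[
\limsup_{\theta\to\infty}\frac{\log|\cR(\theta)|}{\log\theta}=2-\frac1{\max\{1,\tau_A\}}<2 .
\]
In the non-lattice case we also have the following.
\begin{enumerate}
\item If $r\geq2$, then $\tau_A\leq2/(r-1)$.
\item If $\tau_A<1$, and in particular if $r\geq4$, then $\cR(\theta)=O(\theta)$.
\item If $r=1$, then $\cR(\theta)\neq O(\theta)$. This happens for a $3\times3$ matrix.
\end{enumerate}
\end{thma}

Theorems \ref{A} and \ref{C} also sharpen the Dixmier trace formula, item (3) of the main theorem of \cite{GG}. Let $\cL_{1,\infty}$ be the quasi-Banach ideal of operators with singular values $O(1/k)$. A trace on it is \emph{normalised} if it takes the value $1$ on $\diag(1/k)$.

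\begin{cora}\label{D}
The operator $T:=|D|^{-2}\e^{-t_c|D|}$ lies in $\cL_{1,\infty}$, and $\tr(aT)=c_A\varphi_A(a)$ for every $a\in O_A$ and every continuous normalised trace $\tr$. The identity $\tr(aT)=\varphi_A(a)\tr(T)$ holds for all $a\in\LC$ and all traces, continuous or not, if and only if $A$ is regular.
\end{cora}

Theorem \ref{C} and Corollary \ref{D} are proved in Section \ref{s:weyl}. They leave one point unsettled.

\begin{problema}
The exponent in Theorem \ref{C} equals $1$ for $r\geq3$ and lies in $[1,3/2]$ for $r=2$. We do not evaluate $\tau_A$ for $r\leq2$, and we do not know whether $\cR(\theta)=O(\theta)$ for $r=2,3$.
\end{problema}

\section{Preliminaries}

Subsection \ref{ss:mc} collects what we need about the matrices $A(t)$, and Subsection \ref{ss:ham} recalls the spectral data of $D$. Constants in $O$, $\lesssim$ and $\asymp$ may depend on $A$ and on a fixed observable. The distance from $x$ to $\Z$ is written $\|x\|_\Z$.

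\subsection{Topological Markov chains}\label{ss:mc}
All words are admissible. Let $v$ be the left Perron--Frobenius eigenvector with $u\cdot v=1$, and fix $\rho\in[\lambda^{-1},1)$ such that
\begin{equation}\label{PF}
(A^n)_{ij}=\lambda^n\big(u_iv_j+O(\rho^n)\big).
\end{equation}
Hence there are $\lambda^{p-1}(v_i+O(\rho^p))$ words of length $p$ ending in $i$. We write $\fc(i)$ for the out-degree of $i$, $\Omega_A$ for the shift space, and $C(w)$ for the cylinder set of $w$. The conformal measure and the normalised transfer operator are
\[
\mu(C(w))=\lambda^{1-|w|}u_{w_{|w|}},\qquad \cL f(x)=\lambda^{-1}\sum_iA_{ix_1}f(ix),
\]
and $\mu(\cL f)=\mu(f)$.

A word $z=z_0\cdots z_m$ is a path from $z_0$ to $z_m$, and we let $\ell(z)$ be the sum of $\ell$ over its edges. We have $0\leq\ell(i,j)<\lambda u_i\leq1$ and
\begin{equation}\label{ell}
\ell(z)=u_{z_0}-u_{z_m}+(\lambda-1)(u_{z_0}+\dots+u_{z_{m-1}}).
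\end{equation}
So periods are positive, and $1+\ell(z)\asymp|z|$. Fix a basis $h_1,\dots,h_r>0$ of $\Gamma_0$. Let $\ell_j$ be the value of $\ell$ on some fixed path from $1$ to $j$. Closing up paths shows that
\begin{equation}\label{coset}
\ell(z)\in\ell_k-\ell_j+\Gamma_0\qquad\text{for every path $z$ from $j$ to $k$,}
\end{equation}
and that the loops based at any one vertex generate $\Gamma_0$.

For $\operatorname{Re}t>t_c$, the entry $R(t)_{jk}$ is the sum of $\e^{-t\ell(z)}$ over all paths from $j$ to $k$. The leading eigenvalue of $A(t)$ is simple and has negative derivative at $t_c$ \cite[proof of Proposition 5.3]{GG}. So $\det(1-A(t))$ has a simple zero at $t_c$, and
\begin{equation}\label{pole}
R(t)_{jk}=\frac{U_jV_k}{t-t_c}+O(1)\qquad(t\to t_c),
\end{equation}
where $U$ and $V$ are suitably scaled positive right and left fixed vectors of $A(t_c)$.

\begin{lemma}\label{l:res}
For all $y\in\R$ and all unit vectors $f\in\C^N$,
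\[
\max_l\|yh_l/2\pi\|_\Z^2\lesssim|(1-A(t_c+\ii y))f|.
\]
\end{lemma}

\begin{proof}
Call the right hand side $\varepsilon^2$ and set $g_j=f_j/U_j$. The $i$-th row and the $i$-th column of $p_{ij}:=V_iA(t_c)_{ij}U_j$ both sum to $U_iV_i$. Hence
\[
\tfrac12\sum_{i,j}p_{ij}\big|g_i-\e^{-\ii y\ell(i,j)}g_j\big|^2=\operatorname{Re}\sum_iV_i\overline{g_i}\,[(1-A(t_c+\ii y))f]_i\lesssim\varepsilon^2 .
\]
Choose $i$ with $|g_i|\gtrsim1$. Following a fixed loop $c$ based at $i$, we get $|1-\e^{-\ii y\ell(c)}|\lesssim\varepsilon$. Each $h_l$ is a fixed integer combination of such periods.
\end{proof}

\begin{lemma}\label{l:lat}
Suppose $\Gamma_0=h\Z$ with $h>0$. There is $\delta\in(0,t_c)$ such that, for $0\leq x\in\ell_k-\ell_j+h\Z$, the number of paths from $j$ to $k$ with $\ell(z)=x$ is $\e^{t_cx}(hU_jV_k+O(\e^{-\delta x}))$.
\end{lemma}

\begin{proof}
By \eqref{coset}, conjugation by $\diag(\e^{-t\ell_j})$ turns $A(t)$ into a Laurent polynomial in $\zeta=\e^{-th}$. So the generating function $\e^{t(\ell_k-\ell_j)}R(t)_{jk}$ is rational in $\zeta$. By Lemma \ref{l:res}, its only pole in $0<|\zeta|\leq\e^{-t_ch}$ is the simple pole \eqref{pole}. Now expand in partial fractions.
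\end{proof}

\subsection{The Hamiltonian and its standard basis}\label{ss:ham}
We restate \cite[Section 2 and Proposition 4.1]{GG}. A \emph{triple} $(\alpha,\beta,j)$ consists of a letter $j$ and two possibly empty words such that $\alpha j$ and $\beta j$ are admissible, and $\alpha,\beta$ do not end in the same letter. It corresponds to the index $\alpha.\beta j$ of \cite{GG}. Its \emph{level} is $n=|\alpha|+|\beta|+1$. The bisections $\{(\alpha x,|\alpha|-|\beta|,\beta x):x\in C(j)\}$ partition $G_A$. For $\phi\in L^2(C(j),\mu)$, let $[\alpha,\beta,\phi]$ be the function $\lambda^{|\beta|/2}\phi(x)$ on this bisection. It has the same norm as $\phi$, and
\[
|D|\,[\alpha,\beta,\phi]=[\alpha,\beta,(\eta n+\Delta_j)\phi].
\]
We have $D=|D|$ on the span of the $[\alpha,\varnothing,\phi]$ with $\phi$ constant, and $D=-|D|$ on its orthogonal complement.

The operator $\Delta_j$ has an orthonormal basis $\mathcal W_j$ of eigenfunctions. It consists of a constant, with eigenvalue $0$, and of $\fc(k)-1$ \emph{wavelets} for each path $z$ from $j$ to a vertex $k$. These span the mean zero functions on $C(z)$ that are constant on each $C(zi)$, and their eigenvalue is
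\[
\Lambda(z)=\ell(z)+\lambda u_k .
\]
We call the $[\alpha,\beta,\phi]$ with $\phi\in\mathcal W_j$ the \emph{standard vectors}, and $|\alpha|$ their \emph{depth}.

The algebra $\LC$ is spanned by the \emph{monomials} $S_wS_{w'}^*$, where $w,w'$ are non-empty and end in the same letter. We have $S_wS_w^*=\chi_{C(w)}$ and $\varphi_A(S_wS_{w'}^*)=\delta_{w,w'}\mu(C(w))$. The action is by left convolution. So for $|\alpha|\geq|w'|$,
\begin{equation}\label{act}
S_wS_{w'}^*[\alpha,\beta,\phi]=\begin{cases}[w\alpha',\beta,\phi],&\text{if }\alpha=w'\alpha',\\0,&\text{otherwise.}\end{cases}
\end{equation}
Left multiplication by a non-unit preserves the source, and hence moves a point out of any bisection containing it. Therefore, at every depth,
\begin{equation}\label{diag}
\big\langle[\alpha,\beta,\phi],S_wS_{w'}^*[\alpha,\beta,\phi]\big\rangle=\delta_{w,w'}\int_{C(j)}\chi_{C(w)}(\alpha x)|\phi(x)|^2\dd\mu(x).
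\end{equation}

\section{Counting the spectral data}

Here we show that few standard vectors have small depth, and we identify the measure that those vectors see. Let $g_j(n)$ be the number of triples of level $n$ with letter $j$, and let $\cN_j$ be the counting function of $\Delta_j$. Set
\[
\kappa_j:=\lambda^{-3}\sum_{i\neq i'}A_{ij}A_{i'j}v_iv_{i'},\qquad\Phi_j(x):=\e^{-t_cx}\cN_j(x),\qquad\Phi:=\sum_j\kappa_j\Phi_j .
\]
Then $\kappa_j>0$ exactly when $j$ has in-degree at least two, and such $j$ exist since $\lambda>1$. Let $W_E$ be the sum of $\rho^{|\alpha|}$ over the standard vectors with eigenvalue $E$.

\begin{lemma}\label{l:count}
We have $g_j(n)=\lambda^n(\kappa_jn+O(1))$ and $\Phi_j\asymp1$ on $[0,\infty)$. Moreover,
\begin{gather}
\Phi_i(x)=\sum_jA(t_c)_{ij}\Phi_j(x-\ell(i,j))\qquad(x\geq1),\label{renew}\\
\e^{-t_c\theta}\cN(\theta)=\sum_{1\leq n\leq\theta/\eta}n\,\Phi(\theta-\eta n)+O(\theta).\label{conv}
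\end{gather}
As $\theta\to\infty$, we have $\cN(\theta)\asymp\theta^2\e^{t_c\theta}$ and $\sum_{E\leq\theta}W_E\lesssim\theta\e^{t_c\theta}$.
\end{lemma}

\begin{proof}
By \eqref{PF}, the number of triples with letter $j$, $|\alpha|=p$ and $|\beta|=q$ is $\lambda^{p+q+1}(\kappa_j+O(\rho^p+\rho^q))$. This gives the formula for $g_j(n)$. It also shows that the sum of $\rho^{|\alpha|}$ over the triples of level $n$ is $O(\lambda^n)$.

Sorting paths by their first edge gives, for $x\geq1$,
\[
\cN_i(x)=\fc(i)+\sum_jA_{ij}\big(\cN_j(x-\ell(i,j))-1\big),
\]
which is \eqref{renew}. Thus $\Phi_i(x)/U_i$ is a convex combination of the numbers $\Phi_j(x-\ell(i,j))/U_j$. Iterate until all arguments lie in $[0,1)$, which takes finitely many steps by \eqref{ell}. This shows $\Phi_j\asymp1$.

Finally, $\cN(\theta)=\sum_{j,n}g_j(n)\cN_j(\theta-\eta n)$ and $\sum_{E\leq\theta}W_E\lesssim\sum_{j,n}\lambda^n\cN_j(\theta-\eta n)$. Since $\lambda=\e^{t_c\eta}$, the remaining claims follow.
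\end{proof}

For $t>t_c$, let $\nu^k_t$ be the sum of the measures $\e^{-t\Lambda(z)}|\phi|^2\mu$ over all wavelets $\phi$ whose path $z$ ends in $k$. Let $\nu$ be the measure on $\Omega_A$ with $\nu(C(z))=\e^{-t_c\ell(z)}U_l$ for $z$ ending in $l$.

\begin{lemma}\label{l:nu}
As $t\to t_c^+$, we have $(t-t_c)\nu_t^k\to(\fc(k)-1)\e^{-t_c\lambda u_k}V_k\,\nu$ in the weak$^*$ sense.
\end{lemma}

\begin{proof}
Let $z$ end in $l$. Apart from finitely many, the wavelets that meet $C(z)$ are those whose path extends $z$. So $\nu_t^k(C(z))=\e^{-t\ell(z)}R(t)_{lk}(\fc(k)-1)\e^{-t\lambda u_k}+O(1)$, and \eqref{pole} applies.
\end{proof}

\section{Quantum ergodicity with the optimal rate}\label{s:qe}

We construct the basis $(\psi_k)$ in Subsection \ref{ss:chirp}. Subsection \ref{ss:rigid} characterises regular graphs and completes the proof of Theorem \ref{A}.

\subsection{A basis of eigenfunctions with quadratic phases}\label{ss:chirp}
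A \emph{block} is the set of all standard vectors with given $\beta$, $j$ and $\phi$, given depth $p$ and, if $p\geq1$, given last letter of $\alpha$. Every eigenspace $\mathcal E$ of $D$ is spanned by a union of blocks. List its standard vectors as $\xi_0,\dots,\xi_{d-1}$, block after block, ordering each block lexicographically in $\alpha$. Let $b_s$ be the size of the block containing $\xi_s$, and $p_s$ its depth. The vectors
\begin{equation}\label{chirp}
\frac1{\sqrt d}\sum_{s=0}^{d-1}\exp\Big(2\pi\ii\Big(\frac{ms}{d}+\frac{s^2}{4b_s}\Big)\Big)\xi_s,\qquad m=0,\dots,d-1,
\end{equation}
form an orthonormal basis of $\mathcal E$, as their matrix is a Fourier matrix times a diagonal unitary. Taken over all $\mathcal E$, they make up $(\psi_k)$.

\begin{prop}\label{p:chirp}
Let $a\in\LC$. For each block $B$ of depth $p$,
\begin{equation}\label{block}
\Big|\sum_{\xi\in B}\big(\langle\xi,a\xi\rangle-\varphi_A(a)\big)\Big|\lesssim\rho^p|B| .
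\end{equation}
In particular $|\omega_E(a)-\varphi_A(a)|\lesssim W_E/d_E$. Each vector $\psi$ in \eqref{chirp} satisfies
\begin{equation}\label{single}
|\langle\psi,a\psi\rangle-\varphi_A(a)|\lesssim\frac1d\sum_{s=0}^{d-1}\rho^{p_s}.
\end{equation}
\end{prop}

\begin{proof}
We may take $a=S_wS_{w'}^*$, with both words ending in $l$. Fix $p_0\geq\max\{|w|,|w'|\}$ so large that $A^{p-|w|}$ is positive for $p\geq p_0$. Call a block \emph{deep} if $p\geq p_0$. Let $B$ be a deep block with last letter $i$, and let $I$ be the set of indices in $B$ for which $\alpha$ begins with $w$. It is an interval, and by \eqref{PF},
\begin{equation}\label{prop}
\frac{|I|}{|B|}=\frac{(A^{p-|w|})_{li}}{\lambda^{p-1}(v_i+O(\rho^p))}=\mu(C(w))+O(\rho^p),\qquad |I|\asymp\lambda^p .
\end{equation}
With \eqref{diag}, this proves \eqref{block} for deep blocks. For the others it is trivial.

Write $\psi=\psi'+\sum_B\psi_B$, where $B$ runs over the deep blocks. By \eqref{act}, both $a$ and $a^*$ preserve the span of $B$ if $|w|=|w'|$, and map it into a different eigenspace of $|D|$ otherwise. Hence
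\[
\langle\psi,a\psi\rangle=\langle\psi',a\psi'\rangle+\sum_B\langle\psi_B,a\psi_B\rangle .
\]
Now $\|\psi'\|^2\leq\rho^{-p_0}d^{-1}\sum_s\rho^{p_s}$ and $\|\psi_B\|^2=|B|/d$. So it suffices to prove
\[
\big|\langle\psi_B,a\psi_B\rangle-\varphi_A(a)|B|/d\big|\lesssim\rho^p|B|/d .
\]
If $|w|\neq|w'|$, both terms vanish. If $w=w'$, this is \eqref{prop}. In the remaining case $\varphi_A(a)=0$. The map $w\alpha'\mapsto w'\alpha'$ preserves the order and sends $I$ onto an interval disjoint from $I$. So there is $q$ with $|I|\leq|q|<|B|$ such that $a^*\xi_s=\xi_{s+q}$ for $s\in I$, while $a^*$ kills the rest of $B$. Summing a geometric series,
\[
|\langle\psi_B,a\psi_B\rangle|=\frac1d\Big|\sum_{s\in I}\exp\Big(2\pi\ii\frac{sq}{2|B|}\Big)\Big|\leq\frac{|B|}{d\,|q|}\leq\frac{|B|}{d\,|I|}\lesssim\rho^p\frac{|B|}d .\qedhere
\]
\end{proof}

\begin{lemma}\label{l:random}
Almost every eigenbasis $(e_k)$ satisfies $|\langle e_k,ae_k\rangle-\omega_{E_k}(a)|=O\big((E_k/d_{E_k})^{1/2}\big)$ for all $a\in\LC$.
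\end{lemma}

\begin{proof}
Each $e_k$ is uniformly distributed on the unit sphere of its eigenspace. By L\'evy's concentration inequality \cite{Ledoux}, the left hand side exceeds $s\|a\|$ with probability $O(\exp(-cd_{E_k}s^2))$, for an absolute constant $c>0$. Take $s^2=KE_k/d_{E_k}$ with $cK>t_c$. These probabilities are summable in $k$. Apply the Borel--Cantelli lemma to each of the countably many monomials.
\end{proof}

\subsection{The second heat coefficient detects regularity}\label{ss:rigid}

\begin{thm}\label{t:rigid}
If $A$ is not regular, there is a locally constant function $f$ on $\Omega_A$ such that $\mu(f)=0$ and $(t-t_c)^2\Tr(f\e^{-t|D|})$ has a non-zero limit as $t\to t_c^+$.
\end{thm}

\begin{proof}
\emph{Step 1: the coefficient.} We view vectors in $\C^N$ as functions of the first letter. Let $b_t(i)$ be the sum of $\e^{-t\eta|\beta|}$ over the words $\beta$ ending in $i$, and put $B_t(j)=1+\sum_iA_{ij}b_t(i)$. By \eqref{PF},
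\[
(t-t_c)b_t\to v/(\lambda\eta),\qquad(t-t_c)B_t\to v/\eta .
\]
The sum of $\e^{-t\eta|\beta|}$ over the $\beta$ that form a triple with $\alpha$ and $j$ is $B_t(j)$ if $\alpha$ is empty, and $B_t(j)-b_t(i)$ if $\alpha$ ends in $i$. Put $\zeta=\lambda\e^{-t\eta}$ and $\nu_t=u^{-1}\mu+\sum_k\nu_t^k$, where the first term comes from the constants in the $\mathcal W_j$. Then \eqref{diag} gives
\[
\Tr(f\e^{-t|D|})=\e^{-t\eta}\,\nu_t\big(B_tf_t-\zeta\cL(b_tf_t)\big),\qquad f_t:=\sum_{p\geq0}\zeta^p\cL^pf .
\]
Take $f=g-\cL g$, with $g$ locally constant and $\mu(g)=0$. By \eqref{PF}, $\cL^pg=O(\rho^p)$, so $f_t\to g$ uniformly. By Lemma \ref{l:nu}, the limit in the statement is a fixed positive multiple of
\[
\Psi(g):=\nu\big(\lambda vg-\cL(vg)\big).
\]
Assume that it vanishes for all such $g$, so that $\Psi=c\mu$ for some $c\in\R$. We must show that $A$ is regular.

\emph{Step 2: rationality.} Evaluating on $C(iz)$, where $z$ begins with a successor $j$ of $i$, gives
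\[
v_i\big(\lambda^2\e^{-t_c\ell(i,j)}-1\big)\nu(C(z))=c\,\mu(C(z)).
\]
If $c=0$, then $A(t_c)=\lambda^{-2}A$, whose spectral radius is not one. So $c\neq0$, and $y_j:=\nu(C(z))/\mu(C(z))$ depends only on the first letter $j$ of $z$. For every edge $i\to j$ we obtain
\begin{equation}\label{edge}
y_i/y_j=\lambda^{1-\ell(i,j)/\eta},\qquad v_i(\lambda y_i-y_j)=c .
\end{equation}
Taking $y_i$ maximal shows $c>0$. By \eqref{edge}, all successors $j$ of $i$ have the same $y_j$, hence the same $\ell(i,j)$, hence the same $u_j$. Thus $\lambda u_i=\fc(i)u_j$. Multiplying along a loop with $m$ edges gives $\lambda^m\in\Z$. By primitivity this holds for two consecutive $m$, so $\lambda$ is an integer. Therefore $u$, $v$ and $\ell$ are rational.

Multiplying the first equation of \eqref{edge} along a loop shows that $\eta$ is the mean of $\ell$ on it, so $\eta\in\Q$. Choose one successor for each $i$. The second equation then becomes a strictly diagonally dominant rational linear system for $y/c$, so $y/c$ is rational.

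Write $\lambda=q^M$, where $q\geq2$ is not a perfect power. The number $\lambda y_i/y_j$ is rational, exceeds one, and is a rational power of $q$. So it equals $q^{m_i}$ for an integer $m_i\geq1$ depending only on $i$. The mean of $m_i$ over any loop is $M$. All ratios $y_i/y_1$ are integer powers of $q$. Hence, by \eqref{edge}, the left eigenvector $v'=y_1v/c$ has the form
\[
v_i'=\frac{q^{k_i}}{q^{m_i}-1},\qquad k_i\in\Z .
\]

\emph{Step 3: a valuation argument.} Suppose that $m:=\max_im_i>M$. Then $m\geq2$, so the value $Q$ of the $m$-th cyclotomic polynomial at $q$ exceeds one. Let $p$ be a prime factor of $Q$, and let $p^e$ be the exact power of $p$ dividing $q^m-1$. Note that $p\nmid q$. For $1\leq m'<m$, the number $\gcd(q^m-1,q^{m'}-1)=q^{\gcd(m,m')}-1$ divides $(q^m-1)/Q$, so $p^e\nmid q^{m'}-1$. Thus $\operatorname{ord}_pv_i'\geq-e$, with equality exactly when $m_i=m$.

Since $\lambda v_j'=\sum_iA_{ij}v_i'$, every $j$ with $m_j=m$ has a predecessor with $m_i=m$. So some loop consists of such vertices, contradicting that its mean is $M$. Hence $m_i\leq M$ for all $i$. As every vertex lies on a loop, $m_i=M$ for all $i$.

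Now $y$ is constant, so by \eqref{edge} $v$ is constant and $\lambda u_i-u_j=\eta$ on every edge. Taking $u_i$ maximal, and then minimal, gives $(\lambda-1)\max u\leq\eta\leq(\lambda-1)\min u$. So $u$ is constant too, and $A$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{single}, the sum in \eqref{QE} is $O(\sum_{E\leq\theta}W_E)$, and Lemma \ref{l:count} gives \eqref{QE}. For a random basis, Proposition \ref{p:chirp} and Lemma \ref{l:random} give the same bound plus $O(\sum_{E\leq\theta}(Ed_E)^{1/2})$. By \eqref{ell}, an eigenvalue is determined by the level and by the endpoints and letter counts of $z$. So there are $O(\theta^{N+1})$ distinct eigenvalues up to $\theta$. By Cauchy--Schwarz, the extra term is $O((\theta^{N+2}\cN(\theta))^{1/2})$, which is negligible.

Since $\cN(\theta+1)\lesssim\cN(\theta)$, it follows from \eqref{QE} that $\sum_m2^{-m}|\langle\psi_k,a_m\psi_k\rangle-\varphi_A(a_m)|$ tends to zero in Ces\`aro mean, where $(a_m)\subseteq\LC$ is dense in the unit ball of $O_A$. Hence it tends to zero along a density one subsequence.

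Let $A$ be regular. We prove (2), for which by \eqref{diag} it suffices to consider $f\in C(\Omega_A)$. Group the standard vectors by $p=|\alpha|$, by $|\beta|$ and by $|z|$, with the constants in separate groups. The eigenvalue is constant on each group. The number of $\beta$ of a given length that form a triple with $\alpha$ and $j$ depends only on $p$. The sum of $|\phi|^2$ over the wavelets of $z$ equals $\mu(C(zi))^{-1}-\mu(C(z))^{-1}$ on $C(zi)$, which depends only on $|z|$. For the constants, $|\phi|^2=N$. So each group contributes to $\Tr(f\Pi_E)$ a fixed multiple of $\mu(\cL^pf)=\mu(f)$. This proves (2), and clearly (2) implies (3).

If (3) holds, then $\Tr(fP_\theta)=o(\theta\e^{t_c\theta})$ for locally constant $f$ with $\mu(f)=0$. Hence $\Tr(f\e^{-t|D|})=t\int_0^\infty\e^{-t\theta}\Tr(fP_\theta)\dd\theta=o((t-t_c)^{-2})$, and Theorem \ref{t:rigid} gives (1).
\end{proof}

\section{Quantum unique ergodicity}\label{s:que}

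In this section we prove Theorem \ref{B}. Let $\Sigma$ be the union of the cosets $\Lambda(z)+\Gamma$ over all paths $z$ that carry a wavelet. Let $\Sigma'$ be the same union, restricted to paths starting at a vertex of in-degree at least two. Condition (5) says that $A$ is lattice and $\Sigma=\Sigma'$.

\begin{prop}\label{p:suff}
If $A$ is lattice and $\Sigma=\Sigma'$, then $W_E/d_E\lesssim E^{-1}$ and $d_E\gtrsim E\e^{t_cE}$.
\end{prop}

\begin{proof}
Let $E$ be large. If $E\notin\Sigma$, then $E=\eta n$ and only constants $\phi$ contribute. Hence $d_E\asymp n\lambda^n$ and $W_E\lesssim\lambda^n$.

Otherwise $E\in\Lambda(z)+\Gamma$ for a path $z$ from $j$ to $k$ with $\kappa_j>0$ and $\fc(k)\geq2$. Then $E-\eta n\in\Lambda(z)+\Gamma_0$ for all $n$ in an arithmetic progression of difference $[\Gamma:\Gamma_0]$. By Lemmas \ref{l:lat} and \ref{l:count}, each such $n$ with $E/4\leq\eta n\leq E/2$ contributes $\gtrsim E\e^{t_cE}$ to $d_E$. So $d_E\gtrsim E^2\e^{t_cE}$, while $W_E\lesssim E\e^{t_cE}$.
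\end{proof}

\begin{prop}\label{p:nec1}
If $\omega_E\to\varphi_A$, then $A$ is lattice. If $r\geq2$, some cylinder projection annihilates infinitely many eigenspaces.
\end{prop}

\begin{proof}
Suppose that $A$ is not lattice. Loops decompose into simple loops, so there is a $\Q$-linear map $\pi:\R\to\Q$ with $\pi(\eta)=0$ that is positive on the period of some simple loop. Let $K>0$ be the maximum of $\pi(\ell(c))/\ell(c)$ over simple loops, attained at $c_0$. The additive map $\vartheta(x):=Kx-\pi(x)$ is positive on $\eta$, non-negative on all periods, and zero on $\ell(c_0)$. Removing loops from a path shows that $\vartheta(\ell(z))$ is bounded below over all paths.

Take a path that meets $c_0$ and carries a wavelet, and insert $c_0$ repeatedly. This produces infinitely many eigenvalues of $|D|$ with the same value of $\vartheta$. Let $\cS$ be the set of all eigenvalues with this value. The standard vectors with eigenvalue in $\cS$ have level at most some $n_0$, and $\vartheta(\ell(z))$ is bounded on their paths. Only finitely many of them have $\phi$ constant.

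\emph{Case 1: $\vartheta(\ell(c))>0$ for some loop $c$.} This is always so if $r\geq2$, since $\ker\vartheta\subseteq K^{-1}\Q$. Let $c^m$ denote $c$ traversed $m$ times. For large $m$, none of our paths $z$ contains $c^m$. Hence no $\alpha z$ begins with $w:=c^{m+n_0}$. For large $E\in\cS$ all these paths are longer than $w$, so $\chi_{C(w)}\Pi_E=0$. In particular, $\omega_E\not\to\varphi_A$.

\emph{Case 2: $\vartheta$ vanishes on $\Gamma_0$.} By \eqref{coset}, whether a wavelet vector has its eigenvalue in $\cS$ depends only on its triple and on the endpoint $k$ of its path. So, for $f\in C(\Omega_A)$,
\[
Z_t(f):=\sum_{E\in\cS}\e^{-tE}d_E\,\omega_E(f)=\sum_{(\alpha,\beta,j),k}\e^{-t\eta n}\int_{C(j)}f(\alpha x)\dd\nu^k_t(x)+O(1),
\]
where the last sum is finite and non-empty, with $\fc(k)\geq2$. Thus $Z_t(1)\to\infty$ as $t\to t_c^+$. If $\omega_E\to\varphi_A$, then $Z_t/Z_t(1)\to\mu$. By Lemma \ref{l:nu}, $\mu$ is then a finite positive combination of the measures $f\mapsto\int_{C(j)}f(\alpha x)\dd\nu(x)$.

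Let $c$ be a loop with $e$ edges. For large $m$, each of these measures gives $C(c^m)$ either no mass or mass $\asymp\e^{-t_cm\ell(c)}$. On the other hand, $\mu(C(c^m))\asymp\e^{-t_cm\eta e}$. So $\ell(c)=\eta e$ for every loop, and $\Gamma=\eta\Z$. This is a contradiction.
\end{proof}

\begin{prop}\label{p:nec2}
If $A$ is lattice and $\omega_E\to\varphi_A$, then $\Sigma=\Sigma'$.
\end{prop}

\begin{proof}
Suppose that $\cS\subseteq\Sigma\setminus\Sigma'$ is a coset of $\Gamma$. Choose $i$ of in-degree at least two and put $f=\chi_{C(i)}-u_i$, so that $\varphi_A(f)=0$. By \eqref{coset}, the wavelet vectors with eigenvalue in $\cS$ are those whose path has its endpoints $(j,k)$ in a certain non-empty set. All these $j$ have in-degree one. Vectors with constant $\phi$ occur only if $\cS=\Gamma$.

Consider the standard vectors with eigenvalue in $\cS\cap[0,\theta]$. As $\kappa_j=0$ for the above $j$, Lemma \ref{l:count} shows that there are $O(\theta\e^{t_c\theta})$ of them. By \eqref{PF} and Lemma \ref{l:lat}, the number of wavelet vectors of depth zero among them is $\gtrsim\theta\e^{t_c\theta}$. Each of these has $\langle\xi,f\xi\rangle=-u_i$, because $j\neq i$.

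The others form blocks. A wavelet vector of positive depth has $\beta=\varnothing$, since $j$ has only one predecessor. By \eqref{block}, the contribution of all these blocks to $\sum\langle\xi,f\xi\rangle$ is at most a constant times
\[
\sum_{n\geq1}\rho^n\lambda^n\e^{t_c(\theta-\eta n)}+\sum_{n\leq\theta/\eta}\lambda^n\lesssim\e^{t_c\theta}.
\]
So the average of $\omega_E(f)$ over $E\in\cS\cap[0,\theta]$, with weights $d_E$, stays below a negative constant. This contradicts $\omega_E(f)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Assume (5). Propositions \ref{p:chirp} and \ref{p:suff} and Lemma \ref{l:random} give (2). For (3) we use \eqref{single}. In the eigenspace of $D$ with eigenvalue $\eta n$, all depths equal $n-1$, so the error is $O(\rho^n)$. For $E>\eta$, the eigenspace with eigenvalue $-E$ has dimension at least $d_E/2$, as the injection $[\alpha,\varnothing,\phi]\mapsto[\varnothing,\alpha,\phi]$ shows. There the error is $O(W_E/d_E)=O(E^{-1})$.

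Each of (2) and (3) implies (1). Under (1), the averages $\omega_E$ converge, and their limit is $\varphi_A$ by \eqref{QE}. Finally, (4) implies (5) by Propositions \ref{p:nec1} and \ref{p:nec2}, and the former also gives the last claim.
\end{proof}

\begin{example}\label{ex:15}
Take nine vertices of type $X$, two of type $Y$ and four of type $Z$. Join each $X$ to five $X$'s, including itself, and to both $Y$'s. Join each $Y$ to two $Z$'s of its own, and each $Z$ to all $X$'s. Then $\lambda=6$, and $u$ takes the values $2s,s,3s$ on the three types, for some $s>0$. A loop with $e$ edges has period $10se$, so $\eta=10s$ and $\Gamma=10s\Z$. However, $\Lambda(z)\equiv u_{z_0}$ modulo $5s$, and the $Z$'s have in-degree one. So $A$ is lattice but $\Sigma\neq\Sigma'$.

If instead there are just two $Z$'s, shared by both $Y$'s, then no in-degree equals one. Now (5) holds, although the row-sums are not constant.
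\end{example}

\section{The remainder in Weyl's law}\label{s:weyl}

By \eqref{conv}, we have to estimate a Riemann sum of $\Phi$ with mesh $\eta$. The error comes from the frequencies $y_k:=2\pi k/\eta$, which explains the role of $\tau_A$.

\subsection{The upper bound}

\begin{lemma}\label{l:mean}
There is $\bar\Phi>0$ such that $\int_0^X\Phi(x)\dd x=\bar\Phi X+O(1)$.
\end{lemma}

\begin{proof}
Let $J_i(X)=\int_0^X\Phi_i$. By \eqref{renew}, $J_i(X)-\sum_jA(t_c)_{ij}J_j(X-\ell(i,j))$ is constant for $X\geq1$. As $J$ is Lipschitz, $(1-A(t_c))J(X)$ is bounded, so $J(X)=\iota(X)U+O(1)$ for a scalar function $\iota$. Multiply the same identity by $V_i$, sum over $i$ and integrate over $[1,X]$. Since $V^TA(t_c)=V^T$, this gives
\[
\sum_{i,j}V_iA(t_c)_{ij}\ell(i,j)J_j(X)=cX+O(1)
\]
for a constant $c$. Hence $\iota$ is linear up to a bounded error. Positivity of $\bar\Phi$ follows from $\Phi\asymp1$.
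\end{proof}

\begin{lemma}\label{l:window}
Let $A$ be non-lattice and $\sigma>\tau_A$. Let $L\geq1$, and let $\chi\geq0$ be smooth, supported in an interval of length $L$ inside $[L/4,\infty)$, with $|\chi^{(m)}|\leq K_mL^{-m}$ for all $m\geq0$. Then
\[
\Big|\eta\sum_{x\in\theta+\eta\Z}\chi(x)\Phi(x)-\int\chi\Phi\Big|\lesssim L^{1-1/\sigma},
\]
with a constant depending only on $A$, $\sigma$ and the $K_m$.
\end{lemma}

\begin{proof}
We may assume that $L$ is large. Put $I_j(\chi)=\int\chi(x)\Phi_j(x)\e^{-\ii yx}\dd x$. For $\chi$ supported in $[1,\infty)$, equation \eqref{renew} gives
\[
\big[(1-A(t_c+\ii y))I(\chi)\big]_i=\sum_jA(t_c+\ii y)_{ij}\,I_j\big(\chi(\cdot+\ell(i,j))-\chi\big).
\]
If $L\geq4m$, we can apply this $m$ times. The resulting $m$-fold differences of $\chi$ are $O(L^{-m})$. Fix $\sigma'\in(\tau_A,\sigma)$. The Fourier transform of $F:=\chi\Phi$ then satisfies, for each fixed $m$,
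\[
|\widehat F(y_k)|\lesssim L\big(\|R(t_c+\ii y_k)\|/L\big)^m\lesssim L\big(|k|^{\sigma'}/L\big)^m\qquad(k\neq0).
\]

Let $\varpi\geq0$ be a fixed test function of integral one. Put $H=L^{1/\sigma}$ and $\varpi_H(x)=H\varpi(Hx)$. By Poisson summation and the rapid decay of $\widehat\varpi$,
\[
\Big|\eta\sum_{x\in\theta+\eta\Z}F*\varpi_H(x)-\int F\Big|\leq\sum_{k\neq0}|\widehat F(y_k)\,\widehat\varpi(y_k/H)|\lesssim LH\big(H^{\sigma'}/L\big)^m\lesssim L/H,
\]
provided $m$ is large enough.

Since $\Phi$ is bounded and $\e^{t_cx}\Phi(x)$ is non-decreasing, $F(x')\geq F(x)-O(x'-x)$ for $x'\geq x$. Thus $F\leq F*\varpi_H+O(1/H)$ if $\varpi$ is supported in $[-1,0]$, and $F\geq F*\varpi_H-O(1/H)$ if it is supported in $[0,1]$. Only $O(L)$ points $x$ contribute, so removing the smoothing costs $O(L/H)$.
\end{proof}

\begin{prop}\label{p:upper}
Let $A$ be non-lattice. If $\tau_A<1$, then $\cR(\theta)=O(\theta)$. If $\sigma>\max\{1,\tau_A\}$, then $\cR(\theta)=O(\theta^{2-1/\sigma})$.
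\end{prop}

\begin{proof}
Take a smooth $\chi_0\geq0$ supported in $[1/2,2]$ with $\sum_{m\in\Z}\chi_0(2^{-m}x)=1$ for $x>0$. The functions
\[
\chi_0(2^{-m}x)\,\chi_0(2^{-m'}(\theta-x))\,(1-x/\theta),\qquad m,m'\geq0,
\]
are supported in $[0,\theta]$ and sum to $1-x/\theta$ on $[1,\theta-1]$. A non-zero one has $2^{\max\{m,m'\}}\asymp\theta$, and Lemma \ref{l:window} applies to it with $L=2^{1+\min\{m,m'\}}$. So each dyadic $L\lesssim\theta$ occurs boundedly often. By \eqref{conv}, for any $\sigma>\tau_A$,
\[
\e^{-t_c\theta}\cN(\theta)=\frac1{\eta^2}\int_0^\theta(\theta-x)\Phi(x)\dd x+O\Big(\theta+\theta\sum_LL^{1-1/\sigma}\Big).
\]
By Lemma \ref{l:mean}, the main term is $\bar\Phi\theta^2/(2\eta^2)+O(\theta)$. Inserting this into
\begin{equation}\label{laplace}
\Tr(\e^{-t|D|})=t\int_0^\infty\e^{-t\theta}\cN(\theta)\dd\theta
\end{equation}
identifies $\bar\Phi/(2\eta^2)$ with $c_A$. Both bounds follow.
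\end{proof}

\subsection{The lower bound}
We use Dirichlet's theorem in the following form. Given $m$ real numbers $x_l$, some integer $1\leq p\leq6^m$ satisfies $\|px_l\|_\Z\leq1/6$ for all $l$.

\begin{prop}\label{p:lower}
Let $A$ be non-lattice. If $\cR(\theta)=O(\theta^b)$ with $1\leq b<2$, then $\tau_A\leq1/(2-b)$.
\end{prop}

\begin{proof}
Let $y>0$ be one of the frequencies $y_k$, and suppose that $\delta:=\|R(t_c+\ii y)\|^{-1}$ is small. By Lemma \ref{l:res}, $yh_l\equiv\varepsilon_l$ modulo $2\pi$, where $\varepsilon\in\R^r$ and $|\varepsilon|^2\lesssim\delta$. Write $\ell(i,j)=\ell_j-\ell_i+n_{ij}\cdot(h_1,\dots,h_r)$ with $n_{ij}\in\Z^r$. For integers $p$,
\[
A(t_c+s+\ii py)_{ij}=\e^{\ii py(\ell_i-\ell_j)}A(t_c+s)_{ij}\,\e^{-\ii p\,n_{ij}\cdot\varepsilon}.
\]
The first factor is a diagonal conjugation. Apply Cramer's rule to the rest, expand at $(s,p\varepsilon)=(0,0)$, and compare with \eqref{pole}. For bounded $p$ we get
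\[
R(t_c+s+\ii py)_{jk}=\e^{\ii py(\ell_j-\ell_k)}\,\frac{U_jV_k+O(|s|+|\varepsilon|)}{s+p\,\mathfrak l(\varepsilon)+O(s^2+|\varepsilon|^2)},
\]
where $\mathfrak l$ is a fixed linear form. The case $s=0$, $p=1$ shows that $|\mathfrak l(\varepsilon)|\lesssim\delta$.

Choose $1\leq p\leq6^{N^2}$ such that all the numbers $py(\ell_j-\ell_k-\lambda u_k)$ lie within $\pi/3$ of $2\pi\Z$. Put $t=t_c+\delta+\ii py$, so that the common denominator above is $O(\delta)$. Since
\[
\Tr(\e^{-t\Delta_j})=1+\sum_k(\fc(k)-1)\e^{-t\lambda u_k}R(t)_{jk}
\]
and all the phases have real part at least $1/2$, we get $|\sum_j\kappa_j\Tr(\e^{-t\Delta_j})|\gtrsim\delta^{-1}$. Also $|\Tr(\e^{-t\Delta_j})|\leq\Tr(\e^{-(t_c+\delta)\Delta_j})\lesssim\delta^{-1}$. As $y\eta\in2\pi\Z$, Lemma \ref{l:count} gives $\sum_ng_j(n)\e^{-t\eta n}=\kappa_j(\eta\delta)^{-2}+O(\delta^{-1})$. Altogether,
\[
|\Tr(\e^{-t|D|})|\gtrsim\delta^{-3}.
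\]
On the other hand, \eqref{laplace} and the hypothesis give $|\Tr(\e^{-t|D|})|\lesssim y\,\delta^{-1-b}$. Hence $\delta^{-1}\lesssim y^{1/(2-b)}$.
\end{proof}

\subsection{Diophantine approximation and the case of rank one}

\begin{proof}[Proof of Theorem \ref{C}]
Let first $r\geq2$. Schmidt's theorem \cite{Schmidt} says that if $1,x_2,\dots,x_r$ are real algebraic numbers, linearly independent over $\Q$, and $\epsilon>0$, then $\max_l\|qx_l\|_\Z\gtrsim q^{-1/(r-1)-\epsilon}$ for integers $q\geq1$. Take $x_l=h_l/h_1$, and let $q$ be the integer nearest to $yh_1/2\pi$. Then $\max_l\|qx_l\|_\Z\lesssim\max_l\|yh_l/2\pi\|_\Z$, and Lemma \ref{l:res} gives $\tau_A\leq2/(r-1)$.

Let now $\Gamma_0=h\Z$. Expanding along cycles shows that $\det(1-A(t))$ is an integer polynomial in $\e^{-th}$ with constant term one. So $\e^{t_ch}$ is algebraic, and $h/\eta=\log(\e^{t_ch})/\log\lambda$. By Baker's theorem \cite[Theorem 3.1]{Baker}, an irrational quotient $x$ of logarithms of positive algebraic numbers satisfies $\|kx\|_\Z\gtrsim k^{-K}$ for some $K$. Hence Lemma \ref{l:res} gives $\tau_A<\infty$ if $A$ is non-lattice.

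At $\theta=\eta n$ the function $\cN$ jumps by at least $\sum_jg_j(n)\asymp\theta\e^{t_c\theta}$, so $\cR(\theta)\neq o(\theta)$. Together with Propositions \ref{p:upper} and \ref{p:lower}, this proves all the claims on non-lattice $A$ except (3).

For the rest we keep $\Gamma_0=h\Z$. Summing Lemma \ref{l:lat} gives $\Phi=\Phi_\infty+O(\e^{-\delta x})$, where
\[
\Phi_\infty(x)=\sum_{l=1}^ma_l\exp\big(-t_ch\{(x-x_l)/h\}\big),\qquad a_l>0,
\]
and $\{\cdot\}$ is the fractional part. We may replace $\Phi$ by $\Phi_\infty$ in \eqref{conv}. If $q\eta\in h\Z$ with $q\geq1$, then splitting $n$ into residue classes modulo $q$ gives the lattice statement, with $\Theta(\theta)=(2q\eta^2)^{-1}\sum_{n=1}^q\Phi_\infty(\theta-\eta n)$. Its mean is $c_A$ by \eqref{laplace}.

Finally let $\xi=\eta/h$ be irrational, and suppose that $\cR(\theta)=O(\theta)$. The mean of $\Phi_\infty$ is $\bar\Phi$. So, uniformly for $0\leq s\leq h$,
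\[
\sum_{n=1}^Mn\big(\Phi_\infty(s+\eta M-\eta n)-\bar\Phi\big)=O(M).
\]
The Fourier coefficients of the $h$-periodic function $\Phi_\infty$ are
\[
f_q=\frac{1-\e^{-t_ch}}{t_ch+2\pi\ii q}\sum_la_l\e^{-2\pi\ii qx_l/h}.
\]
For $q\neq0$ we have $M^{-1}|\sum_{n\leq M}n\e^{-2\pi\ii nq\xi}|\to|1-\e^{2\pi\ii q\xi}|^{-1}$. Parseval's identity in $s$ and Fatou's lemma therefore give
\[
\sum_{q\geq1}|f_q|^2\,\|q\xi\|_\Z^{-2}<\infty .
\]
But infinitely many $q$ satisfy $\|q\xi\|_\Z<1/q$. For each of them, Dirichlet's theorem gives $p\leq6^m$ with $|f_{pq}|\gtrsim1/q$, while $\|pq\xi\|_\Z\lesssim1/q$. So the terms of the series do not tend to zero. This contradiction and Example \ref{ex:3} prove (3).
\end{proof}

\begin{example}\label{ex:3}
The matrix with rows $(1,1,1)$, $(1,0,1)$, $(0,1,0)$ has $\lambda=2$, $u=\frac16(3,2,1)$ and $\Gamma_0=\frac16\Z$. With $\zeta=\e^{-t/6}$ we have $\det(1-A(t))=1-2\zeta^3-\zeta^5$. So $\e^{t_c/6}>1$ is an algebraic unit, and hence not a rational power of $2$. This matrix is non-lattice of rank one.

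At the other extreme, suppose that $A_{ii}=1$ for all $i$. Then every $(\lambda-1)u_i$ is a period. The $\Q$-span of the $u_i$ contains $1$ and is stable under multiplication by $\lambda$. So $r$ is the degree of $\lambda$.
\end{example}

\begin{remark}
For non-lattice $A$ of rank one, \eqref{coset}, \eqref{pole} and Lemma \ref{l:res} give $\|R(t_c+\ii y)\|\asymp\|yh/2\pi\|_\Z^{-1}$. So $1+\tau_A$ is the irrationality exponent of $\log(\e^{t_ch})/\log\lambda$. See \cite{CC} for recent work on such exponents.
\end{remark}

\subsection{Noncommutative integral formula for all continuous traces}
We use the following consequence of \cite[Theorem 3.1, Lemma 4.3 and Corollary 4.6]{KLPS}. Let $T\in\cL_{1,\infty}$ satisfy $T\psi_k=s_k\psi_k$ with $s_k>0$ non-increasing, and let $b$ be bounded. Then all traces on $\cL_{1,\infty}$ vanish on $bT$ if and only if the partial sums of $\sum_ks_k\langle\psi_k,b\psi_k\rangle$ are bounded. In particular, continuous traces vanish on $bT$ when $b$ is diagonal and compact.

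\begin{proof}[Proof of Corollary \ref{D}]
By Lemma \ref{l:count}, $s_k=E_k^{-2}\e^{-t_cE_k}\asymp1/k$. Let $I_m=\{k:m\eta<E_k\leq(m+1)\eta\}$. By Theorem \ref{C}, $\cN(\theta)=(\Theta(\theta)+o(1))\theta^2\e^{t_c\theta}$, where $\Theta$ is $\eta$-periodic of mean $c_A$, possibly constant. Integration by parts gives $\sum_{I_m}s_k\to c_At_c\eta$, and also $\sum_{I_m}1/k\to t_c\eta$.

For $a\in\LC$ put $b=a-c_A\varphi_A(a)\diag(1/(ks_k))$. By these limits and \eqref{QE}, the $s_k$-weighted average of $\langle\psi_k,b\psi_k\rangle$ over $I_m$ tends to zero. Let $b'$ be the compact diagonal operator that equals this average on each $I_m$. All traces vanish on $(b-b')T$, and continuous ones vanish on $b'T$. This proves the first formula on $\LC$, and by continuity on $O_A$.

If $A$ is regular and $b=a-\varphi_A(a)$, then by Theorem \ref{A} the partial sums vanish at the end of each eigenspace. They are therefore bounded, since $d_EE^{-2}\e^{-t_cE}\lesssim1$. If $A$ is not regular, take $f$ from Theorem \ref{t:rigid}. Were the partial sums for $b=f$ bounded, Abel summation would show that $F(t):=\Tr(f|D|^{-2}\e^{-t|D|})$ stays bounded as $t\to t_c^+$. This is impossible, because $F''(t)\sim c(t-t_c)^{-2}$ with $c\neq0$.
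\end{proof}

\end{document}
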